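\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\pr}{\mathsf{Pr}}
\DeclareMathOperator*{\ex}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}

\title{Explicit Convex Sets with Maximal Gaussian Surface Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The largest Gaussian surface area of a convex set in $\R^n$ is $\Theta(n^{1/4})$. The lower bound, due to Nazarov, is probabilistic: it intersects $2^{\Theta(\sqrt n)}$ random halfspaces. We give an explicit convex set that attains this bound up to a constant factor. The set is defined by a single inequality, which can be written down and evaluated deterministically in time $n^{O(\log n\log\log n)}$. In polynomial time we obtain surface area $n^{1/4-\epsilon}$ for every fixed $\epsilon>0$. As a consequence we get an explicit convex set that cannot be approximated to small constant error by polynomials of degree $o(\sqrt n)$.

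We first design a convex function of quasi-polynomially many independent Gaussians that has a large gradient but only constant fluctuations. We then use an invariance principle to replace these Gaussians by explicit linear forms in $n$ variables.
\end{abstract}

\section{Introduction}
Gaussian surface area is a basic measure of the complexity of a set in high dimensions. It governs the error in the multivariate central limit theorem \cite{Bentkus}, the running time of agnostic learning algorithms \cite{KOS,PSW}, and the seed length of pseudorandom generators for polytopes \cite{HKM}. Convex sets are a central case in all of these settings.

\begin{definition}
Let $\varphi_n$ be the density of $\mathcal N(0,1)^n$. The Gaussian surface area of a convex set $K\subseteq\R^n$ with nonempty interior is $\Gamma(K)=\int_{\partial K}\varphi_n$, where the integral is with respect to surface measure.
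\end{definition}

Ball \cite{Ball} proved that $\Gamma(K)\le 4n^{1/4}$ for every convex $K$. Nazarov \cite{Nazarov} showed by the probabilistic method that the order $n^{1/4}$ is attained. Familiar convex sets fall far short of this value, and we know of no published explicit example that comes close to it.

Derandomizing the choice of the halfspaces in Nazarov's polytope would still leave an exponentially long list of inequalities. Indeed, Nazarov also showed that a polytope with $m$ facets has surface area $O(\sqrt{\log m})$ (see \cite{KOS}), so every extremal polytope has $2^{\Omega(\sqrt n)}$ facets.

In this paper we construct extremal convex sets with much shorter descriptions. By a {\sl formula} we mean an expression built from functions $\cosh\langle a,x\rangle$ using products and positive linear combinations. We say that a set is {\sl constructible in time $T$} if it equals $\{x:F(x)\le\tau\}$ for a formula $F$ and a threshold $\tau$ that a deterministic algorithm prints in time $T$. All our constants are rational numbers, rational powers of integers, or rational powers of $e$. Hence, for rational $x$, one can evaluate $\ln(F(x)/\tau)$ to $b$ bits in time polynomial in $T$, $b$ and the bit length of $x$.

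\begin{theorem}\label{th:main}
There is a symmetric convex set $K\subseteq\R^n$, constructible in time $n^{O(\log n\log\log n)}$, with $\Gamma(K)=\Omega(n^{1/4})$.
\end{theorem}

The same construction runs in polynomial time if we allow a small loss in the exponent.

\begin{theorem}\label{th:poly}
For every fixed $0<\epsilon\le 1/4$ there is a symmetric convex set $K\subseteq\R^n$, constructible in time $n^{O(\log(1/\epsilon)/\epsilon)}$, with $\Gamma(K)=\Omega(n^{1/4-\epsilon})$.
\end{theorem}

We do not know how to achieve surface area $\Omega(n^{1/4})$ and polynomial time together.

Klivans et al.~\cite{KOS} deduced from Ball's theorem that the indicator of any convex set can be approximated to any constant error in Gaussian $L_2$ by a polynomial of degree $O(\sqrt n)$. Our set is an explicit witness that this degree is needed.

\begin{theorem}\label{th:degree}
There is a constant $c>0$ such that the set $K$ of Theorem~\ref{th:main} satisfies $\ex[(1_K(x)-P(x))^2]\ge c$, for $x\leftarrow\mathcal N(0,1)^n$ and every polynomial $P$ of degree at most $c\sqrt n$.
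\end{theorem}

For comparison, here are the earlier examples that we are aware of.
\begin{enumerate}
\item Halfspaces and Euclidean balls have surface area $O(1)$. A cube of suitable side length has surface area $\Theta(\sqrt{\log n})$.
\item View $\R^n$ as the space of $\sqrt n\times\sqrt n$ matrices. The largest singular value of a Gaussian matrix fluctuates on the scale $n^{-1/12}$ \cite{Johnstone}. By the coarea formula, some ball of the operator norm therefore has surface area $\Omega(n^{1/12})$.
\item Nazarov's random polytope has expected surface area $\Omega(n^{1/4})$. Nadimpalli and Pascale \cite{NP} gave another analysis of it.
\end{enumerate}

Our proof draws on two bodies of work. The first concerns {\sl superconcentration} \cite{ChatterjeeBook}, where a function fluctuates much less than its gradient would suggest. Our function is a weighted version of the partition function of a directed polymer on a hierarchical lattice \cite{DG}. The weights are modeled on the series representation of stable laws of LePage et al.~\cite{LWZ}. Letting the stability index change from level to level is an idea from Ruelle's probability cascades \cite{Ruelle}.

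The second is the use of {\sl invariance principles} for derandomization. As in the analysis of the generator of Meka and Zuckerman \cite{MZ}, we split the variables into independent buckets and replace one bucket at a time by a distribution that uses little randomness. Within a bucket we use Gaussian interpolation for a soft maximum, in the style of \cite{Chatterjee,CCK}. A first-order comparison would lose a power of $n$ here, so we expand to second order.

\subsection{Outline of the Construction}
Our set is a sublevel set of a sum of exponentials $F(x)=\sum_a c_ae^{\langle a,x\rangle}$ in which all the vectors $a$ have the same length $R$. Such a function satisfies $\Delta F=R^2F$. If no coefficient is too small, the divergence theorem shows that the surface area of $\{F\le\tau\}$ is at least a constant times $R\cdot\pr[\tau/e\le F\le\tau]$. So we want $R=\Omega(n^{1/4})$, with $F$ confined to a window of constant ratio with constant probability.

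\subsubsection{Independent Inputs}
Suppose first that we may use as many variables as we like. Multiplying two independent copies of $F$ doubles $R^2$, but it also increases the fluctuations of $\ln F$. To repair this we take independent copies $Y_1,\dots,Y_M$ of the product and form $\sum_a a^{-1/\alpha}Y_a$. As long as $Y_1$ has a moment of order slightly above $\alpha$, the logarithm of this sum fluctuates by $O(1/\alpha)$, with an absolute constant.

Thus we can double $R^2$ at the price of multiplying $\alpha$ by $1-1/k$ and the size of the formula by $k^{O(k)}$. For $k\approx\log n$ we can repeat this $\Theta(\log n)$ times while $\alpha$ stays bounded below.

\subsubsection{Reducing the Number of Variables}
The resulting formula has quasi-polynomially many inputs. They fall into $s$ buckets, and each input $z$ enters only through $\cosh(\lambda z)$, where $R^2\approx\lambda^2s$. We generate all the inputs of a bucket from one Gaussian vector in $\R^d$, by writing that vector in many nearly unbiased orthonormal bases.

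The new inputs have correlations of about $d^{-1/2}$. Because $\cosh$ is even, the correlations have no effect to first order. Because we use whole bases, the second-order effect depends only on their mean square, which is exactly $1/d$. The total error is $O(s\lambda^4/d)$. So $d=O(s\lambda^4)$ suffices, and the number of variables is $sd=O(R^4)$, as required.

Throughout, $\log$ is to base $2$, $[N]=\{1,\dots,N\}$, and $n$ is larger than a suitable absolute constant. We have not tried to optimize constants.

\section{Surface Area for Sums of Exponentials}
We begin by reducing surface area to concentration.

\begin{theorem}\label{th:surface}
Let $F(x)=\sum_a c_ae^{\langle a,x\rangle}$ be a finite sum in which every $a\in\R^n$ has Euclidean norm $R>0$. Let $\tau>0$ and suppose that $c_a\ge\tau e^{-R^2/2}$ for all $a$. Let
\[ p=\pr_{x\leftarrow\mathcal N(0,1)^n}[\,\tau/e\le F(x)\le\tau\,].\]
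If $p>0$, then $K=\{x:F(x)\le\tau\}$ is convex and $\Gamma(K)\ge Rp/(2e)$.
\end{theorem}
\begin{proof}
The function $F$ is convex, so $K$ is convex. It is also analytic and nonconstant, so $\{F=\tau\}$ has measure zero. Since $p>0$, we get $\inf F<\tau$. Hence $\nabla F\ne0$ on $\partial K=\{F=\tau\}$, and the outer normal there is $\nabla F/\|\nabla F\|$.

On $K$ each term of $F$ is at most $\tau$. The assumption on the coefficients therefore gives
\begin{equation}\label{eq:inner}
\langle a,x\rangle\le R^2/2\qquad\text{for all $a$ and all $x\in K$.}
\end{equation}
Since $\Delta F=R^2F$, it follows that $\Delta F-\langle x,\nabla F\rangle\ge R^2F/2$ on $K$. Moreover, $\|\nabla F\|\le RF\le R\tau$ on $K$. In particular $\varphi_n\nabla F$ decays rapidly on $K$, and the divergence theorem gives
\[ R\tau\,\Gamma(K)\ge\int_{\partial K}\|\nabla F\|\varphi_n=\int_K\big(\Delta F-\langle x,\nabla F\rangle\big)\varphi_n\ge\frac{R^2}{2}\int_KF\varphi_n\ge\frac{R^2}{2}\cdot\frac{\tau p}{e}.\qedhere\]
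\end{proof}

\section{Main Construction}\label{sec:construction}
Fix an integer $k$ with $4\le k\le\lceil\log n\rceil$. Let $B\ge1$ be an absolute integer constant, to be chosen in Section~\ref{sec:derand}. The other parameters are set in the following order.

\begin{center}
\begin{tabular}{|c|l|l|}\hline
Parameter & Value & Role\\\hline
$M$ & $(144k)^{4k}$ & fan-in above height $1$\\
$L$ & least perfect square with $2^L\ge600n^2M$ & \\
$\lambda$ & $100\sqrt L$ & scale of the inputs\\
$s=2^r$ & largest power of $2$ with $8Bs^2\lambda^4\le n$ & number of buckets\\
$d$ & least power of $4$ with $d\ge Bs\lambda^4$ & dimension of a bucket\\
$M_j$ & $M_1=6^L$, and $M_j=M$ for $2\le j\le r$ & fan-in at height $j$\\
$\alpha_j$ & $(1-1/k)^{j-1}/200$ for $1\le j\le r$ & exponent at height $j$\\
$N$ & $M_1M_2\cdots M_r$ & number of bases\\
$w$ & $1/\alpha_r$ & size of the fluctuations\\\hline
\end{tabular}
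\end{center}

We have $L=O(\log n+k\log k)$, so $\sqrt n/\poly(\log n)\le s\le\sqrt n$. Using also $(1-1/k)^{-1}\le2^{2/k}$, we get
\begin{equation}\label{eq:params}
sd\le n/2,\qquad \lambda^2s\ge\sqrt{n/(32B)},\qquad N=n^{O(k\log k)},\qquad 1\le w\le200\min(s,n^{1/k}).
\end{equation}
The construction has two building blocks.

\begin{enumerate}
\item {\sl A formula $Z$ in $sNd$ variables.} Take a complete binary tree of height $r$. Its $s$ leaves are the buckets. A {\sl label} for a node of height $j$ is a sequence $\sigma\in[M_r]\times\dots\times[M_{j+1}]$. The root has only the empty label, and a leaf has $N$ labels, which we identify with $[N]$. There is a variable $z_{v,\sigma,i}$ for each leaf $v$, label $\sigma\in[N]$ and $i\in[d]$. For a leaf $v$ put
\[ Z_{v,\sigma}=\sum_{i=1}^d\cosh(\lambda z_{v,\sigma,i}).\]
For a node $v$ of height $j\ge1$, with children $v0$ and $v1$, put
\begin{equation}\label{eq:rec}
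Z_{v,\sigma}=\sum_{a=1}^{M_j}a^{-1/\alpha_j}\,Z_{v0,\sigma a}\,Z_{v1,\sigma a},
\end{equation}
where $\sigma a$ is $\sigma$ with $a$ appended. Let $Z(z)$ be the value at the root.

\item {\sl Orthogonal $d\times d$ matrices $U_1,\dots,U_N$.} Let $D=\lceil\log N/\log d\rceil$. Let $P_1,\dots,P_N$ be the first $N$ polynomials of the form $\sum_{t=1}^Dc_ty^{2t+1}$ over $\F_d$, in lexicographic order. Index rows and columns by $\F_d$, let $\Tr:\F_d\to\F_2$ be the trace, and put
\[ (U_\sigma)_{b,y}=d^{-1/2}(-1)^{\Tr(by+P_\sigma(y))}.\]
This is a Hadamard matrix with some columns negated, so it is orthogonal. Similar nearly unbiased bases appear in \cite{KRSW}. Weil's bound \cite[Theorem 5.38]{LN} states that $|\sum_{y}(-1)^{\Tr Q(y)}|\le(\deg Q-1)\sqrt d$ for every $Q\in\F_d[y]$ of odd degree. Consequently,
\begin{equation}\label{eq:coherence}
\text{for $\sigma\ne\sigma'$, every entry of $U_\sigma U_{\sigma'}^T$ has absolute value at most $2D/\sqrt d$.}
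\end{equation}
\end{enumerate}

From the coordinates of $x\in\R^n$, set aside one coordinate $x_0$ and a block $x_v\in\R^d$ for each leaf $v$. The remaining coordinates are not used. Define the linear map $G:\R^n\to\R^{sNd}$ by
\[ G(x)_{v,\sigma,i}=(U_\sigma x_v)_i.\]
From now on $x$ and $g$ denote standard Gaussian vectors in $\R^n$ and $\R^{sNd}$ whenever they appear in a probability or an expectation. Let $m$ be a rational number that is an approximate median of $\ln Z(g)$, in the sense that
\begin{equation}\label{eq:median}
\pr[\ln Z(g)\ge m-1]\ge0.45,\qquad \pr[\ln Z(g)\le m+1]\ge0.45.
\end{equation}
Appendix~\ref{app:median} shows how to compute such an $m$ deterministically in time $\poly(sNd)$. Our set is
\begin{equation}\label{eq:K}
K=\{x:F(x)\le\tau\},\qquad\text{where } F(x)=\cosh(wx_0)\,Z(G(x))\text{ and }\tau=e^{m+9w}.
\end{equation}

\begin{theorem}\label{th:tech}
The set $K$ of Equation~\eqref{eq:K} is symmetric and convex, and is constructible in time $n^{O(k\log k)}$. It satisfies $\Gamma(K)=\Omega(n^{1/4-1/k})$, where the implied constant is absolute.
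\end{theorem}

Theorem~\ref{th:main} is the case $k=\lceil\log n\rceil$, and Theorem~\ref{th:poly} is the case $k=\lceil1/\epsilon\rceil$. We prove Theorem~\ref{th:tech} in the next three sections. We will need the following description of $Z$ as a sum of exponentials.

\begin{lemma}\label{lm:expand}
The function $Z(z)$ is a sum of at most $e^{3Ls}$ terms of the form $c\cdot\ex\!\mathrm{xp}$-free products
\[ c\prod_v e^{\pm\lambda z_{v,\sigma_v,i_v}},\qquad e^{-601Ls}\le c\le1,\]
with exactly one factor for each leaf $v$.
\end{lemma}
\begin{proof}
Expand \eqref{eq:rec} and write each $\cosh$ as the average of two exponentials. A term is determined by a choice of $a$ at each of the $s-1$ internal nodes, and a choice of $i$ and a sign at each leaf. The count follows from $M_j\le e^{2L}$ and $2d\le e^L$. There are $s2^{-j}$ nodes of height $j$, and $1/\alpha_j\le200(4/3)^{j-1}$. So
\[ 0\le\ln(1/c)\le s+\sum_{j\ge1}s2^{-j}\cdot2L\cdot200(4/3)^{j-1}=s+600Ls.\qedhere\]
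\end{proof}

\section{Concentration for Independent Inputs}
In this section we analyze $Z$ on independent Gaussians. The bound we prove depends on the height of the tree only through $w$.

\begin{theorem}\label{th:ideal}
We have $\pr[\,|\ln Z(g)-m|\le6w\,]\ge0.55$ and $m\le400Ls+6w$.
\end{theorem}

The following property is the one that we carry up the tree.

\begin{definition}
A positive random variable $X$ is {\sl $\alpha$-controlled at scale $\mu>0$} if $\pr[X\ge\mu]\ge3/5$ and $\pr[X>\mu t]\le6t^{-\alpha}$ for all $t>0$.
\end{definition}

\subsection{One Level}
The next lemma says that a weighted sum is controlled even if its terms are only poorly concentrated. The quantity $A$ affects the number of terms needed, but not the conclusion.

\begin{lemma}\label{lm:step}
Let $0<\alpha\le1/2$ and $\alpha<\beta\le2\alpha$. Let $Y_1,\dots,Y_J$ be independent copies of a positive random variable $Y$ with $\pr[Y\ge1]\ge1/4$ and $\ex[Y^\beta]\le A$. If $J^{\beta/\alpha-1}\ge144A$, then $X=\sum_{a=1}^Ja^{-1/\alpha}Y_a$ is $\alpha$-controlled at some scale.
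\end{lemma}
\begin{proof}
Define $\mu$ by $\mu^\alpha=\ex[Y^\alpha]/3$, and let $W=(Y/\mu)^\alpha$. Then $\ex[W]=3$. Since $\ex[Y^\alpha]\ge1/4$, we also have $W\le12Y^\alpha$.

For the upper tail, note that $\int_0^\infty\min(1,u^{-1/\alpha}y)\,du=y^\alpha/(1-\alpha)$ for $y>0$. The function $\min(1,\cdot)$ is subadditive, so
\[ \pr[X>\mu t]\le\sum_{a=1}^J\ex\Big[\min\Big(1,\frac{a^{-1/\alpha}Y}{\mu t}\Big)\Big]\le\frac{\ex[W]\,t^{-\alpha}}{1-\alpha}\le6t^{-\alpha}.\]

For the lower tail, the $a$'th term of $X$ is at least $\mu$ with probability $\pr[W\ge a]$. By independence,
\[ \pr[X<\mu]\le\prod_{a=1}^J\big(1-\pr[W\ge a]\big)\le\exp\big(-\ex[\min(J,\lfloor W\rfloor)]\big).\]
Now $\min(J,\lfloor W\rfloor)\ge W-1-W\cdot1_{W>J}$, and
\[ \ex[W\cdot1_{W>J}]\le J^{1-\beta/\alpha}\ex[W^{\beta/\alpha}]\le J^{1-\beta/\alpha}\cdot144A\le1.\]
Therefore $\pr[X<\mu]\le1/e<2/5$.
\end{proof}

\subsection{All Levels}
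When $z=g$, the law of $Z_{v,\sigma}$ depends only on the height $j$ of $v$. Let $X_j$ be a random variable with this law. The $2M_j$ factors on the right side of \eqref{eq:rec} depend on disjoint sets of variables, so they are independent copies of $X_{j-1}$.

\begin{lemma}\label{lm:levels}
For $1\le j\le r$, the variable $X_j$ is $\alpha_j$-controlled at some scale $\mu_j$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=1$, let $Y$ be the product of two independent copies of $X_0$, so that $Y\ge1$. Take $\alpha=\alpha_1=1/200$ and $\beta=1/100$. The function $u\mapsto u^\beta$ is subadditive and $\beta^2\lambda^2=L$, so
\[ \ex[X_0^\beta]\le2d\,e^{\beta^2\lambda^2/2}=2d\,e^{L/2}.\]
We may thus take $A=4d^2e^L$. Since $M_1\ge2^Le^L\ge600n^2e^L\ge144A$, Lemma~\ref{lm:step} applies.

Now suppose the claim holds for some $j<r$. Let $Y$ be the product of two independent copies of $X_j/\mu_j$, so that $\pr[Y\ge1]\ge9/25$. Take $\alpha=\alpha_{j+1}=(1-1/k)\alpha_j$ and $\beta=(1-1/(2k))\alpha_j$. Then $1+1/(2k)\le\beta/\alpha\le2$, and
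\[ \ex[(X_j/\mu_j)^\beta]\le1+\int_1^\infty6u^{-\alpha_j/\beta}\,du=1+6(2k-1)\le12k.\]
We may thus take $A=144k^2$. Since $M^{1/(2k)}=(144k)^2=144A$, Lemma~\ref{lm:step} shows that $X_{j+1}/\mu_j^2$ is $\alpha_{j+1}$-controlled at some scale. Hence so is $X_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ideal}]
Let $\nu=\ln\mu_r$. By Lemma~\ref{lm:levels} and $w=1/\alpha_r$,
\[ \pr[\ln Z(g)<\nu]\le0.4,\qquad\pr[\ln Z(g)>\nu+5w]\le6e^{-5}<0.05.\]
Comparing with \eqref{eq:median} gives $\nu-1\le m\le\nu+5w+1$. So the interval $[\nu,\nu+5w]$ lies within distance $6w$ of $m$, and the first claim follows.

By Lemma~\ref{lm:expand} and subadditivity, $\ex[Z(g)^{1/100}]\le e^{3Ls}\cdot e^{Ls/2}$. The left side is at least $(3/5)e^{\nu/100}$. Thus $\nu\le400Ls$, which gives the second claim.
\end{proof}

\section{Derandomizing the Inputs}\label{sec:derand}
We now show that the concentration of $Z$ survives when $g$ is replaced by $G(x)$.

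\begin{theorem}\label{th:real}
If the absolute constant $B$ is large enough, then $\pr[\,|\ln Z(G(x))-m|\le7w\,]\ge1/2$.
\end{theorem}

Call a smooth function $\psi:\R\to[0,1]$ {\sl $C$-smooth} if its first six derivatives are bounded by $C$ in absolute value. We first derive the theorem from the following invariance principle for a single bucket.

\begin{lemma}\label{lm:bucket}
Let $\psi$ be $C$-smooth and let $b_1,\dots,b_N>0$. For $z\in\R^{[N]\times[d]}$ define
\[ S(z)=\sum_{\sigma=1}^Nb_\sigma\sum_{i=1}^d\cosh(\lambda z_{\sigma,i}),\qquad \Phi(z)=\psi(\ln S(z)).\]
Let $z^0$ have independent standard Gaussian coordinates. Let $z^1=(U_1y,\dots,U_Ny)$, where $y\leftarrow\mathcal N(0,1)^d$. Then
\[ |\ex[\Phi(z^1)]-\ex[\Phi(z^0)]|\le C'\Big(\frac{\lambda^4}{d}+\frac{\lambda^6D^3}{d^{3/2}}\Big),\]
where $C'$ depends only on $C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Choose $\psi:\R\to[0,1]$ equal to $1$ on $[m-6w,m+6w]$ and to $0$ outside $[m-7w,m+7w]$. Since $w\ge1$, we can make $\psi$ $C$-smooth for an absolute constant $C$.

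Under both $g$ and $G(x)$, the $s$ buckets are independent of one another. We pass from $g$ to $G(x)$ by changing one bucket at a time. Consider the step that changes bucket $v$, and condition on the values in all other buckets. By \eqref{eq:rec}, $Z$ is then a linear combination of the $N$ quantities $Z_{v,\sigma}$ with positive coefficients. So Lemma~\ref{lm:bucket} bounds the error of this step. Summing over the buckets and using $d\ge Bs\lambda^4$, we get
\[ |\ex[\psi(\ln Z(G(x)))]-\ex[\psi(\ln Z(g))]|\le\frac{C'}{B}\Big(1+\frac{\lambda^2D^3}{\sqrt d}\Big).\]
Take $B\ge40C'$. Both $\lambda$ and $D$ are at most $\poly(\log n)$, while $d\ge s\ge\sqrt n/\poly(\log n)$. So the right side is at most $0.05$ for large $n$. The claim now follows from Theorem~\ref{th:ideal}.
\end{proof}

We turn to Lemma~\ref{lm:bucket}. Below, $p$ and $q$ range over $[N]\times[d]$. We write $\|\nabla^\ell\Phi(z)\|_1$ for the sum of $|\partial_{p_1}\cdots\partial_{p_\ell}\Phi(z)|$ over all $p_1,\dots,p_\ell$. The first step is a derivative bound that does not depend on the number of variables.

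\begin{lemma}\label{lm:deriv}
For $1\le\ell\le6$ and all $z$, we have $\|\nabla^\ell\Phi(z)\|_1=O_C(\lambda^\ell)$.
\end{lemma}
\begin{proof}
Write $\Phi=f(S)$ with $f(u)=\psi(\ln u)$. Then $|f^{(j)}(u)|=O_C(u^{-j})$ for $1\le j\le6$. All mixed partial derivatives of $S$ vanish, and $|\sinh|\le\cosh$. So $\|\nabla^jS\|_1\le\lambda^jS$ for all $j\ge1$. By the chain rule, summing over the set partitions $\pi$ of $[\ell]$,
\[ \|\nabla^\ell\Phi\|_1\le\sum_\pi|f^{(|\pi|)}(S)|\prod_{I\in\pi}\|\nabla^{|I|}S\|_1\le\sum_\pi O_C(S^{-|\pi|})\,\lambda^\ell S^{|\pi|}.\qedhere\]
\end{proof}

We also use the standard Gaussian interpolation formula, which follows from integration by parts.

\begin{fact}\label{fct:interp}
Let $z^0$ and $z^1$ be independent centered Gaussian vectors with covariance matrices $I$ and $I+E$. Let $z^t=\sqrt{1-t}\,z^0+\sqrt t\,z^1$, and let $\mathcal L=\frac12\sum_{p,q}E_{pq}\partial_p\partial_q$. If $\Psi$ is smooth and bounded, with bounded first and second derivatives, then $\frac{d}{dt}\ex[\Psi(z^t)]=\ex[(\mathcal L\Psi)(z^t)]$ for $t\in[0,1]$.
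\end{fact}

\begin{proof}[Proof of Lemma~\ref{lm:bucket}]
Take $z^0$ and $z^1$ independent, and write the covariance matrix of $z^1$ as $I+E$. Divide $E$ into $d\times d$ blocks indexed by $\sigma,\sigma'\in[N]$. The diagonal blocks are zero, and the other blocks are the orthogonal matrices $U_\sigma U_{\sigma'}^T$. Let $h(t)=\ex[\Phi(z^t)]$. By Lemma~\ref{lm:deriv} and Fact~\ref{fct:interp}, we have $h^{(j)}(t)=\ex[(\mathcal L^j\Phi)(z^t)]$ for $j\le3$. Taylor's theorem gives
\[ |h(1)-h(0)|\le|h'(0)|+\tfrac12|h''(0)|+\tfrac16\sup_{t\in[0,1]}|h'''(t)|.\]
We bound the three terms in turn.

The function $\Phi$ is even in each coordinate separately, and the coordinates of $z^0$ are independent and symmetric. So a partial derivative of $\Phi$ has mean zero at $z^0$ unless every index occurs in it an even number of times. As $E_{pp}=0$, this shows that $h'(0)=0$ and
\[ h''(0)=\frac12\sum_{p,q}E_{pq}^2\,\ex[\partial_p^2\partial_q^2\Phi(z^0)].\]

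Fix $\sigma\ne\sigma'$. Both $\Phi$ and the law of $z^0$ are unchanged when we permute the coordinates $(\sigma,i)$ among themselves, and likewise for $\sigma'$. Hence $\ex[\partial_p^2\partial_q^2\Phi(z^0)]$ takes the same value for all $d^2$ pairs $(p,q)$ in the block $(\sigma,\sigma')$. This block of $E$ is orthogonal, so the average of $E_{pq}^2$ over it is exactly $1/d$. Therefore
\[ |h''(0)|\le\frac1{2d}\sum_{p,q}\big|\ex[\partial_p^2\partial_q^2\Phi(z^0)]\big|\le\frac1{2d}\sup_z\|\nabla^4\Phi(z)\|_1=O_C\Big(\frac{\lambda^4}{d}\Big).\]

Finally, by \eqref{eq:coherence},
\[ |h'''(t)|\le\frac18\max_{p,q}|E_{pq}|^3\cdot\sup_z\|\nabla^6\Phi(z)\|_1=O_C\Big(\frac{\lambda^6D^3}{d^{3/2}}\Big).\qedhere\]
\end{proof}

\section{The Surface Area of $K$}
It remains to check the hypotheses of Theorem~\ref{th:surface}. The factor $\cosh(wx_0)$ in \eqref{eq:K} smooths the distribution of $\ln F$, and this is why an approximate median is good enough.

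\begin{lemma}\label{lm:check}
Let $F$ and $\tau$ be as in Equation~\eqref{eq:K}, and let $R=\sqrt{\lambda^2s+w^2}$.
\begin{enumerate}
\item $F(x)=\sum_ac_ae^{\langle a,x\rangle}$, where $\|a\|=R$ and $c_a\ge\tau e^{-R^2/2}$ for every term.
\item $\pr[\tau/e\le F(x)\le\tau]\ge c_0/w$ for an absolute constant $c_0>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), substitute $z=G(x)$ in Lemma~\ref{lm:expand} and multiply by $\cosh(wx_0)$. Each resulting vector $a$ has the entry $\pm w$ in coordinate $0$, and $\pm\lambda$ times a row of some $U_\sigma$ in each block. So $\|a\|=R$. Also $c_a\ge e^{-601Ls}/2$. By Theorem~\ref{th:ideal} and \eqref{eq:params}, we have $\ln\tau\le400Ls+15w\le400Ls+3000s$. Hence
\[ \ln(\tau/c_a)\le1001Ls+3001s\le5000Ls=\lambda^2s/2\le R^2/2.\]

For (2), let $u=\ln\tau-\ln Z(G(x))$, which is independent of $x_0$. By Theorem~\ref{th:real}, $u\in[2w,16w]$ with probability at least $1/2$. Fix such a value of $u$. On $[0,\infty)$ the function $t\mapsto\ln\cosh(wt)$ starts at $0$, is increasing and $w$-Lipschitz, and is at least $wt-1$. So it takes values in $[u-1,u]$ on an interval of length at least $1/w$ contained in $[0,17]$. If $x_0$ falls in this interval, then $\tau/e\le F(x)\le\tau$. We can therefore take $c_0=\varphi_1(17)/2$.
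\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tech}]
The function $F$ is even, so $K$ is symmetric. The formula and the threshold can be printed in time $\poly(sNd)=n^{O(k\log k)}$. By Theorem~\ref{th:surface} and Lemma~\ref{lm:check}, the set $K$ is convex. Using \eqref{eq:params} as well,
\[ \Gamma(K)\ge\frac{c_0R}{2ew}\ge\frac{c_0}{2e}\cdot\frac{(n/(32B))^{1/4}}{200\,n^{1/k}}=\Omega(n^{1/4-1/k}).\qedhere\]
\end{proof}

\section{Approximation by Low-Degree Polynomials}
We prove Theorem~\ref{th:degree} by showing that $K$ is sensitive to noise of rate $O(1/\sqrt n)$. Here $k=\lceil\log n\rceil$, so $w\le400$ and $R^2=\Omega(\sqrt n)$.

\begin{lemma}\label{lm:noise}
Let $\rho=1-8/R^2$. Let $y=\rho x+\sqrt{1-\rho^2}\,x'$, where $x'$ is an independent copy of $x$. Then $\pr[x\in K,\ y\notin K]\ge c_1$ for an absolute constant $c_1>0$.
\end{lemma}
\begin{proof}
Fix $x$ with $\tau/e\le F(x)\le\tau$, and take expectations over $x'$. By \eqref{eq:inner} and $\rho\ge1/2$,
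\[ \ex[F(y)]=\sum_ac_ae^{\langle a,x\rangle}\,e^{(1-\rho)((1+\rho)R^2/2-\langle a,x\rangle)}\ge F(x)\,e^{\rho(1-\rho)R^2/2}\ge e^2F(x)>2\tau.\]
The $L_2$ norm of each term of $F(y)$ is $e^{(1-\rho^2)R^2/2}\le e^8$ times its mean. By the triangle inequality, $\ex[F(y)^2]\le e^{16}\ex[F(y)]^2$. The Paley--Zygmund inequality now gives $\pr[F(y)>\tau]\ge e^{-16}/4$. Averaging over $x$ with Lemma~\ref{lm:check}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
Let $W_j$ be the squared $L_2$ norm of the degree $j$ part of the Hermite expansion of $1_K$. Then $\sum_jW_j\le1$ and $\ex[1_K(x)1_K(y)]=\sum_j\rho^jW_j$. By Lemma~\ref{lm:noise}, for every $\ell\ge0$,
\[ c_1\le\sum_j(1-\rho^j)W_j\le\frac{8\ell}{R^2}+\sum_{j>\ell}W_j.\]
For $\ell=c_1R^2/16=\Omega(\sqrt n)$ we get $\sum_{j>\ell}W_j\ge c_1/2$. This sum is the least squared error of a polynomial of degree at most $\ell$.
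\end{proof}

\appendix
\section{Computing the Threshold}\label{app:median}
We compute a number $m$ satisfying \eqref{eq:median} by dynamic programming with rounding. Write $Z$ as a formula with $T=O(sNd)$ nodes. Its leaves are the functions $\cosh(\lambda z_{v,\sigma,i})$ and the constants $a^{-1/\alpha_j}$, and its other nodes are binary sums and products. Each variable occurs exactly once. So, on input $g$, the two children of every node are independent.

Truncate each variable to $[-T,T]$. With probability at least $0.99$ this changes none of them. Now evaluate the formula on logarithms, and at each node round to a multiple of $1/T$ by a fixed, efficiently computable rule with error at most $1/T$. At a product the errors of the children add. At a sum the inherited error is at most the larger of the two. By induction, the error at a node is at most $1/T$ times the size of its subformula. In particular the error at the root is at most $1$.

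All the logarithms have magnitude $\poly(T)$, so each node takes $\poly(T)$ rounded values. The distribution at a leaf is given by one-dimensional Gaussian integrals. The distribution at any other node is obtained from those of its children by going through all pairs of values. Carry out each of these steps with total variation error at most $1/(100T)$. This takes time $\poly(T)$ overall, and the errors add up to at most $0.01$.

The distribution computed at the root can thus be coupled with $\ln Z(g)$ so that the two differ by at most $1$ with probability at least $0.98$. Any median $m$ of the computed distribution satisfies \eqref{eq:median}.

\end{document}
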